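# Cohomology rings and support varieties for the graded Lie superalgebras of Cartan type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagci, Kujawa and Nakano proved that the relative cohomology ring of $W(n)$ is a polynomial ring and computed the support varieties of its simple modules. We extend both results to the Hamiltonian series. For all three graded Cartan series we describe the support of every finite-dimensional module and realize every closed cone by such a module. For $W(n)$ we extend their restriction isomorphism to arbitrary coefficients in an explicit range of degrees. One ingredient is a rank-variety theorem valid for every finite-dimensional Lie superalgebra.

## 1. Introduction

We work over $\mathbb C$. Let $\mathfrak g$ be a finite-dimensional Lie superalgebra and $\mathfrak k\subset\mathfrak g_{\bar0}$ a subalgebra acting semisimply on $\mathfrak g$. Unless stated otherwise, a *module* is a finite-dimensional supermodule that is semisimple over $\mathfrak k$. Put $R=H^\bullet(\mathfrak g,\mathfrak k;\mathbb C)$. When $R$ is finitely generated, the *support variety* $\mathcal V(M)\subset\operatorname{MaxSpec}R$ is the zero set of the annihilator of $H^\bullet(\mathfrak g,\mathfrak k;\operatorname{End}M)$.

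Let $\mathfrak l$ be one of the simple $\mathbb Z$-graded algebras $W(n)$ ($n\ge2$), $S(n)$ ($n\ge4$) or $H(n)$ ($n\ge5$) of [Ka]. Let $E$ be the Euler field, which defines the grading. Following Serganova [Se], put $\bar{\mathfrak l}=\mathfrak l+\mathbb CE$. Thus $\overline W(n)=W(n)$.

### Previously known results

* Bagci, Kujawa and Nakano [BaKN] treated $\mathfrak g=W(n)$, $\mathfrak k=\mathfrak g_0$. Their detecting subalgebra $\mathfrak f$ is spanned by the diagonal matrices, $\partial_1$, and the $\xi_1\xi_i\partial_i$. They proved that restriction gives $R\cong H^\bullet(\mathfrak f,\mathfrak f_{\bar0};\mathbb C)^{\Sigma_{n-1}}$, a polynomial ring. They also proved finite generation with coefficients and computed the supports of simple modules. They realized cones as relative supports of possibly infinite-dimensional modules.
* Bagci [Ba] obtained analogous results for $\overline S(n)$.
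* Lehrer, Nakano and Zhang [LNZ] state, for these two series, that restriction to the detecting subalgebra is injective with arbitrary coefficients. They deduce that supports are detected there, as conjectured in [BaKN].
* For simple classical algebras that are stable and polar, a rank-variety description and the tensor product property are proved in [GGNW]. A description of supports for quasireductive supergroups, by Pevtsova, Serganova and Sherman, is announced in [SSV].

The computations for $W(n)$ and $\overline S(n)$ rest on the vanishing of the relative differential. That vanishing fails for $\overline H(n)$, and I know of no earlier computation or finite generation theorem in this case.

### Results

For odd $x$ write $x^2=\frac12[x,x]$, and put
$$X=\{x\in\mathfrak g_{\bar1}:x^2\in\mathfrak k\},\qquad X^{ss}=\{x\in X:\operatorname{ad}x^2\text{ is semisimple}\}.$$
For $x\in X^{ss}$, let $M_x$ be the homology of $x$ on $\ker(x^2|_M)$. This is the Duflo–Serganova functor [DS, GHSS]. Evaluating cocycles at $(x,\dots,x)$ gives a homomorphism $R\to\mathbb C[X]$, written $\zeta\mapsto\zeta(x)$; see §2.

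**Theorem A.** *Let $\mathfrak g=\bar{\mathfrak l}$ and $\mathfrak k=\mathfrak g_0$.*

**(a)** *$R$ is the following polynomial ring, where $\deg c_i=2i$, $\deg p_i=4i$ and $\deg e=2m-2$.*

| $\mathfrak g$ | $R$ |
|---|---|
| $W(n)$ | $\mathbb C[c_1,\dots,c_{n-1}]$ |
| $\overline S(n)$ | $\mathbb C[c_2,\dots,c_{n-1}]$ |
| $\overline H(2m)$ | $\mathbb C[p_1,\dots,p_{m-1},e]$ |
| $\overline H(2m+1)$ | $\mathbb C[p_1,\dots,p_{m-1}]$ |

**(b)** *$H^\bullet(\mathfrak g,\mathfrak g_0;M)$ is a finitely generated $R$-module for every module $M$.*

**(c)** *For each nonzero $z\in\operatorname{MaxSpec}R$ there is an explicit $x_z\in X^{ss}$ such that, for every module $M\ne0$,*
$$\mathcal V(M)=\{0\}\cup\{z\ne0:M_{x_z}\ne0\}.$$
*Consequently $\mathcal V(M\otimes N)=\mathcal V(M)\cap\mathcal V(N)$.*

**(d)** *Every nonempty closed cone in $\operatorname{MaxSpec}R$ equals $\mathcal V(M)$ for a finite-dimensional module $M$.*

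**(e)** *A simple $\overline H(n)$-module has support $\{0\}$ if it is typical, that is, a Kac module. Otherwise its support is all of $\operatorname{MaxSpec}R$.*

**Theorem B.** *Let $M$ be a $W(n)$-module, and let $\mu$ be an integer such that all integer eigenvalues of $E$ on $M$ are at most $\mu$. Then restriction*
$$H^i(W(n),W(n)_0;M)\longrightarrow H^i(\mathfrak f,\mathfrak f_{\bar0};M)^{\Sigma_{n-1}}$$
*is an isomorphism for every $i\ge\mu$.*

The case $M=\mathbb C$, $\mu=0$ is the restriction theorem of [BaKN].

**Theorem C.** *Let $(\mathfrak g,\mathfrak k)$ be any pair as in the first paragraph, $M$ a module, and $\zeta\in R$ homogeneous. Some power of $\zeta$ annihilates $H^\bullet(\mathfrak g,\mathfrak k;\operatorname{End}M)$ if and only if $\zeta(x)=0$ for all $x\in X^{ss}$ with $M_x\neq0$. In particular, $\zeta$ is nilpotent if and only if it vanishes on $X^{ss}$.*

Neither reductivity of $\mathfrak g_{\bar0}$ nor finite generation of $R$ is assumed here. Our last result shows that $E$ cannot be omitted from Theorem A.

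**Theorem D.** *Let $\mathfrak l=H(n)$ with $n\ge5$, or $\mathfrak l=S(n)$ with $n=6$ or $n\ge8$. Let $\Lambda=\operatorname{Coind}_{\mathfrak l_{\ge0}}^{\mathfrak l}\mathbb C$, a module of dimension $2^n$. Then $H^\bullet(\mathfrak l,\mathfrak l_0;\Lambda)$ is not finitely generated over $H^\bullet(\mathfrak l,\mathfrak l_0;\mathbb C)$.*

To my knowledge the following are new: all of Theorem A for $\overline H(n)$, the finite-dimensional realization in A(d), the isomorphism in Theorem B for general $M$, Theorem C for non-reductive $\mathfrak g_{\bar 0}$, and Theorem D.

Parts (a) and (b) for $W(n)$ and $\overline S(n)$ receive a new uniform proof. The arXiv version of [Ba] lists the degrees for $\overline S(n)$ as $2,4,\dots,2n-4$; they are $4,6,\dots,2n-2$. The ungraded series $\widetilde S(n)$ is covered only by Theorem C. None of the results listed as previously known is used below.

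## 2. Proof of Theorem C

Choose a $\mathfrak k$-stable complement $\mathfrak p$ to $\mathfrak k$ in $\mathfrak g_{\bar0}$. The relative cochain complex is
$$C(M)=\big(\mathbb C[\mathfrak g_{\bar1}]\otimes\Lambda\mathfrak p^*\otimes M\big)^{\mathfrak k}.$$
We use the sign rule for total parity, that is, degree plus parity. The other usual convention changes products of homogeneous classes only by signs.

The differential is $d=d_{-1}+d_0+d_1$, where $d_i$ changes the $\Lambda\mathfrak p^*$-degree by $i$:

* $d_{-1}$ is the Koszul differential of the coordinates of $\operatorname{pr}_{\mathfrak p}(x^2)$. These generate an ideal $I\subset\mathbb C[\mathfrak g_{\bar1}]$ with zero set $X$.
* $d_0$ is the action of the variable $x\in\mathfrak g_{\bar1}$ on $M$.
* $d_1$ comes from the action of $\mathfrak p$. It is a differential operator in $x$ of order at most one.

For $x\in X$, let $\varphi(x)\in M$ be the value at $x$ of the $\Lambda^0$-component of a cochain $\varphi$. Since $x^2\in\mathfrak k$ commutes with $x$, it kills $\varphi(x)$. Moreover $(d\varphi)(x)=x\varphi(x)$. Evaluation therefore gives a ring homomorphism $R\to\mathbb C[X]^{\mathfrak k}$, and maps $H^\bullet(\mathfrak g,\mathfrak k;M)\to M_x$ for $x\in X^{ss}$.

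For $x\in X^{ss}$, the element $x^2$ acts semisimply on every module. Decomposing into its eigenspaces gives the following standard facts:

* $M_x=0$ if and only if $1=[x,h]$ for some odd $h\in\operatorname{End}M$.
* $(M\otimes N)_x=M_x\otimes N_x$ and $\operatorname{sdim}M_x=\operatorname{sdim}M$.
* A short exact sequence gives a six-term exact sequence, and evaluation commutes with connecting maps.

**Lemma 1.** *Let $x\in X$, and let $y\in\mathfrak g_{\bar0}$ commute with $x^2$. Then $\zeta(e^{\operatorname{ad}y}x)=\zeta(x)$ for all $\zeta\in R$.*

*Proof.* The curve $x_s=e^{s\operatorname{ad}y}x$ has constant square, so it lies in $X$. Consider the cocycle identity $d\zeta(y,x_s,\dots,x_s)=0$. The terms containing $[x_s,x_s]\in\mathfrak k$ vanish. The other terms are equal to each other, so $\zeta([y,x_s],x_s,\dots,x_s)=0$. Hence $\frac d{ds}\zeta(x_s)=0$. ∎

Fix $M\neq0$ and put $B=\operatorname{End}M$. Let $K$ be the smallest algebraic subgroup of $GL(\mathfrak g)\times GL(M)$ whose Lie algebra contains the image of $\mathfrak k$. It has the same stable subspaces and invariants as $\mathfrak k$. In particular, it is reductive and preserves the bracket and the action.

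Evaluation is a surjection of differential algebras
$$C(B)\longrightarrow D=(\mathbb C[X]\otimes B)^K,$$
where $D$ has differential $[x,-]$. Let $J_M\subset\mathbb C[X]^K$ be the ideal of those $f$ for which $f\cdot1$ is exact in $D$.

**Lemma 2.** *If $x\in X^{ss}$ and $M_x\ne0$, then $J_M$ vanishes at $x$. Conversely, if $Kx\subset X$ is a closed orbit on which $J_M$ vanishes, then $x\in X^{ss}$ and $M_x\ne0$.*

*Proof.* The first statement is immediate from $f(x)\cdot1=[x,h(x)]$.

Let $Kx$ be closed. Its stabilizer $K_x$ is reductive by Matsushima's criterion. The image of $x^2$ is central in $\operatorname{Lie}K_x$, so it is semisimple.

Suppose $M_x=0$. Choose an odd $h_0$ with $[x,h_0]=1$. By averaging we may take $h_0$ to be $K_x$-invariant. Since $Kx$ is closed and $K$ is reductive, $h_0$ extends to an odd $h\in D$. Then $u=dh$ is an even cocycle with $u(x)=1$.

By Cayley–Hamilton, $\det(u)\cdot1=uP(u)$ for a polynomial $P$ with coefficients in $\mathbb C[X]^K$. This equals $d(hP(u))$. Thus $\det u\in J_M$, although $(\det u)(x)=1$. ∎

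**Lemma 3.** *An even cocycle $u\in C(B)$ with zero image in $D$ is nilpotent in cohomology.*

*Proof.* Let $Q=\mathbb C[\mathfrak g_{\bar1}]\otimes\Lambda\mathfrak p^*$ be the Koszul complex, with cycles $Z$. Since $I$ kills Koszul homology, Artin–Rees gives a constant $c$ such that, for $a>c$,
$$Z\cap I^aQ\subset I^{a-c}Z\subset d_{-1}(I^{a-c-1}Q).$$
Put $C_a=(I^aQ\otimes B)^K$. Taking invariants is exact, so every $d_{-1}$-cycle in $C_a$ lies in $d_{-1}C_{a-c-1}$. Also $dC_a\subset C_{a-1}$.

Let $w\in C_a$ be a $d$-cocycle, and let $w_j$ be its component of lowest exterior degree. Then $d_{-1}w_j=0$. So $w_j=d_{-1}y$ for some $y\in C_{a-c-1}$ of exterior degree $j+1$. The cocycle $w-dy$ lies in $C_{a-c-2}$ and has only components of exterior degree greater than $j$. After $\dim\mathfrak p+1$ steps nothing remains. Hence all cocycles in $C_a$ are exact when $a$ is large.

By the Nullstellensatz, $u$ has coefficients in the ideal of $Q$ generated by $\sqrt I$ and $\mathfrak p^*$. A high power of $u$ therefore lies in $C_a$. ∎

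*Proof of Theorem C.* If $\zeta^N\cdot1$ is exact, then $\zeta^N|_X\in J_M$, and the first part of Lemma 2 applies.

For the converse we may assume $\zeta$ has even total parity, since odd classes square to zero. By Lemma 2 and the Nullstellensatz on $X/\!\!/K$, we have $\zeta^N|_X\in J_M$ for some $N$. Hence $\zeta^N\cdot1-dh$ maps to zero in $D$ for some odd $h\in C(B)$. Now apply Lemma 3. ∎

## 3. The operator $\operatorname{ad}v$ and normal forms

In §§3–7, let $\mathfrak g=\bar{\mathfrak l}$, $\mathfrak k=\mathfrak g_0$, $V=\mathfrak g_{-1}$ and $\mathfrak g^+=\bigoplus_{i>0}\mathfrak g_i$. The algebra $\mathfrak l_0$ is $\mathfrak{gl}(V)$, $\mathfrak{sl}(V)$ or $\mathfrak{so}(V)$.

Recall that $W(n)$ consists of the derivations of $\Lambda(\xi_1,\dots,\xi_n)$, and $S(n)$ of those with zero divergence.

In the Hamiltonian case $V$ has a nondegenerate symmetric form, and $\Lambda V$ has the Poisson bracket with $[v,f]=\iota_vf$ for $v\in V$. Put $\widetilde H(n)=\Lambda V/\mathbb C$. Its derived algebra is $H(n)=\Lambda^{<n}V/\mathbb C$, with $H(n)_i=\Lambda^{i+2}V$. Fix $0\ne\mathrm{vol}\in\Lambda^nV$. Products and power series of Hamiltonians are taken in $\Lambda V$.

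For $0\ne v\in V$, put $\mathfrak z_v=\{A\in\mathfrak l_0:Av=0\}$.

**Lemma 4.** *Consider the complex $\cdots\to\mathfrak l_2\to\mathfrak l_1\to\mathfrak z_v\to0$ with differential $\operatorname{ad}v$. It is exact for $W(n)$ and for $\widetilde H(n)$. For $S(n)$ and $H(n)$ its homology is a line $\mathbb C\tau_v$ in the top degree, where*
$$\tau_v=v(\xi_1\cdots\xi_n)\,v\in S(n)_{n-2},\qquad\tau_v=\iota_v\mathrm{vol}\in H(n)_{n-3}.$$

*Proof.* Contraction with $v$ is exact on an exterior algebra. This gives the claims for $W$, $\widetilde H$ and $H$.

For $S$, use the divergence sequence $0\to S(n)\to W(n)\to\Lambda^{<n}\to0$. The homology of $\Lambda^{<n}$ is a line in degree $n-1$. So the homology of $S(n)$ is a line in its top degree $n-2$, and the displayed $\tau_v$ is a nonzero cycle there. ∎

Write $x=x_{-1}+x_1+x_3+\cdots$ for an odd element. If $x\in X$, then $x^2=[x_{-1},x_1]$, and $x^2$ commutes with every $x_i$.

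**Lemma 5.** *In any of the four algebras of Lemma 4, let $x,x'\in X^{ss}$ satisfy $x_{-1}=x'_{-1}=v\ne0$ and $x^2=x'^2=A$. Then a product of automorphisms $e^{\operatorname{ad}y}$, with $y$ of positive even degree and commuting with $A$, carries $x'$ to $x+c\tau_v$ for some $c\in\mathbb C$. The last term occurs only if $\tau_v$ is defined and odd.*

*Proof.* Let $i\geq1$ be the lowest degree in which $x$ and $x'$ differ, and put $b=x'_i-x_i$. The degree $i-1$ part of $x'^2-x^2=0$ gives $[v,b]=0$.

If $i$ is the degree of $\tau_v$, we are done. Otherwise $b=[v,y]$ with $y$ of degree $i+1$. Since $\operatorname{ad}A$ is semisimple and kills $v$ and $b$, we may choose $y$ to commute with $A$. Then $e^{\operatorname{ad}y}x'$ has square $A$ and agrees with $x$ through degree $i$. Iterate. ∎

Let $c_i(A)$ be the coefficient of $\lambda^{n-i}$ in $\det(\lambda-A)$. In the orthogonal case put $p_i=c_{2i}$.

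**Lemma 6.** *For $H(2m+1)$, every $x\in X^{ss}$ satisfies $p_m(x^2)=0$.*

*Proof.* Suppose $A=x^2$ has $p_m(A)\ne0$. Then $v=x_{-1}$ is nonzero and spans $\ker A$. Hence $(v,v)\ne0$ and $vA^m\ne0$.

In $\widetilde H(n)$, the element $x'=v\sqrt{1+2A/(v,v)}$ has square $(v,v)/2+A\equiv A$. By Lemma 5 it is conjugate to $x$, so it lies in the ideal $H(n)$. But its component in $\Lambda^nV$ is a nonzero multiple of $vA^m$, a contradiction. ∎

## 4. The cohomology ring and finite generation

Let $G$ be the simply connected group with Lie algebra $[\mathfrak g_0,\mathfrak g_0]$. Note that $\mathfrak g_0=\operatorname{Lie}G\oplus\mathbb CE$. Let $\mathbb P$ be the space of lines in $V$, and let $\mathcal Z\subset\mathfrak l_0\otimes\mathcal O_{\mathbb P}$ be the vector bundle with fibres $\mathfrak z_v$.

### 4.1. A calculation on projective space

We use the Koszul technique of Kempf, Lascoux and Weyman [We].

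**Lemma 7.** *For $k\ge0$ and $a>0$, we have $H^a(\mathbb P,S^\bullet(\mathcal Z^*)(k))=0$. The spaces $T_k=H^0(\mathbb P,S^\bullet(\mathcal Z^*)(k))^G$ are as follows.*

1. *For $\mathfrak{gl}$ and $\mathfrak{sl}$, $T_k=0$ if $k>0$. The ring $T_0$ is $\mathbb C[c_1,\dots,c_{n-1}]$ and $\mathbb C[c_2,\dots,c_{n-1}]$, respectively.*
2. *For $\mathfrak{so}$, $T_0=\mathbb C[p_1,\dots,p_{\lfloor(n-1)/2\rfloor}]$, and $T_k=(v,v)^{k/2}T_0$ for even $k$. If $n=2m+1$ and $k$ is odd, then $T_k=(v,v)^{(k-1)/2}(vA^m/\mathrm{vol})\,T_0$.*

*Proof.* The map $A\mapsto Av$ gives an exact sequence $0\to\mathcal Z\to\mathfrak l_0\otimes\mathcal O\to\mathcal E\to0$. Here $\mathcal E=V\otimes\mathcal O(1)$ in case 1, and $\mathcal E=\Omega^1(2)$ in case 2. The Koszul complex resolves $S^\bullet(\mathcal Z^*)$ by the sheaves $\mathbb C[\mathfrak l_0]\otimes\Lambda^r\mathcal E^*$. It therefore suffices to show that $H^a(\Lambda^r\mathcal E^*(k))=0$ for $a>r$.

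In case 1, higher cohomology occurs only for $k=0$, $r=n$, $a=n-1$.

In case 2, $\Lambda^r\mathcal E^*(k)=\Omega^{n-1-r}(n+k-2r)$. By Bott's formula [Bo], higher cohomology requires either $r>n+k$, which is impossible, or $2r=n+k$ and $a=n-1-r$. In the latter situation $a=r-k-1<r$. This proves the vanishing.

Elements of $T_k$ are invariant regular functions of pairs $(v,A)$ with $v\ne0$ and $Av=0$, homogeneous of degree $k$ in $v$.

In case 1, a generic pair is $G$-conjugate to one with $v=\partial_1$ and $A$ diagonal. The diagonal torus of $G$ rescales $v$ and fixes $A$, so $T_k=0$ for $k>0$. The ring $T_0$ embeds in the symmetric polynomials in the other $n-1$ eigenvalues of $A$. The $c_i$ give all of these.

In case 2, restriction to a fixed unit vector $v_0$ embeds $T_k$ in $\mathbb C[\mathfrak{so}(n-1)]$. The stabilizer of the line $\mathbb Cv_0$ in $SO(n)$ is $O(n-1)$, and it acts on the image by $\det^k$. The $O(n-1)$-invariants are the polynomials in the listed $p_i$. For $n-1=2m$, the semi-invariants of character $\det$ are their multiples by the Pfaffian. The displayed functions extend all of these. ∎

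### 4.2. The spectral sequence

Let $C(\mathfrak g^+)$ be the cochain algebra of $\mathfrak g^+$. Give $\mathfrak g_i^*$ weight $i$, and write $C(\mathfrak g^+)_\nu$ for the part of weight $\nu$. Let $M_\mu$ be the $\mu$-eigenspace of $E$. Invariance under $E$ gives
$$C(M)=\bigoplus_{\nu,\ \mu\in\mathbb Z}\big(S^{\nu-\mu}V^*\otimes C(\mathfrak g^+)_\nu\otimes M_\mu\big)^G.$$

Let $\ell$ denote the number of factors from $(\mathfrak g^+)^*$, and filter $C(M)$ by $n\ell-\mu$. This filtration is multiplicative and finite in each degree. The parts of $d$ behave as follows:

* The brackets within $\mathfrak g^+$ raise $n\ell-\mu$ by $n$.
* The action of $V$ on $M$ raises it by $1$.
* The action of $\mathfrak g_i$ on $M$, for $1\le i\le n-1$, raises it by $n-i$.

So the differential on the page $E_0$ is the $\mathbb C[V]$-linear derivation $\delta$ dual to the maps $\operatorname{ad}v:\mathfrak g_{i+1}\to\mathfrak g_i$ for $i\ge1$.

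Let $\mathcal C$ be the free graded-commutative $\mathcal O_{\mathbb P}$-algebra on the complex
$$\mathfrak g_1^*(1)\xrightarrow{\delta}\mathfrak g_2^*(2)\xrightarrow{\delta}\cdots,$$
where $\mathfrak g_i^*(i)$ has degree $i+1$. Up to a shift of degree in each summand,
$$E_0(M)=\bigoplus_\mu\big(\Gamma(\mathbb P,\mathcal C(-\mu))\otimes M_\mu\big)^G.\tag{1}$$

By Lemma 4, the generating complex is locally split. Its cohomology is $\mathcal Z^*$ in degree $2$, together with a line bundle $\mathcal L$ in types $S$ and $H$. Since $\tau_v$ is quadratic in $v$ for $S$ and linear for $H$,
$$\mathcal L=\mathcal O(n)\text{ in degree }n-1\text{ for }S(n),\qquad\mathcal L=\mathcal O(n-2)\text{ in degree }n-2\text{ for }H(n).$$
By the Künneth formula, the cohomology sheaf of $\mathcal C$ is
$$\mathcal H=S^\bullet(\mathcal Z^*)\otimes\mathcal F.$$
Here $\mathcal F=\mathcal O$ in type $W$. Otherwise $\mathcal F=\bigoplus_{j\ge0}\mathcal L^j$ if $\mathcal L$ has even degree, and $\mathcal F=\mathcal O\oplus\mathcal L$ if it has odd degree.

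### 4.3. Proof of Theorem A(a)

The terms of $\mathcal C$ have no higher cohomology. By Lemma 7, neither does $\mathcal H$. The two hypercohomology spectral sequences therefore give an algebra isomorphism $E_1(\mathbb C)=H^0(\mathbb P,\mathcal H)^G$.

For $W(n)$, $\overline S(n)$ and $\overline H(2m)$, Lemma 7 shows that this is the polynomial ring in the table. The generator $e$ is the section $(v,v)^{m-1}$ of $\mathcal L$. All degrees are even, so the spectral sequence degenerates. Thus $R$ is commutative, and lifts of these generators generate it freely.

For any invariant polynomial $P$ on $\mathfrak l_0$, the cochain $x\mapsto P([x_{-1},x_1])$ is a cocycle. Indeed, $d$ kills $V^*$, agrees with $\delta$ on $\mathfrak g_1^*$, and $(\operatorname{ad}v)^2=0$. We use these cocycles as lifts of $c_i$ and $p_i$. Their values at $x\in X$ are $c_i(x^2)$ and $p_i(x^2)$.

For $\overline H(2m+1)$, Lemma 7 gives
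$$E_1(\mathbb C)=\mathbb C[p_1,\dots,p_m]\otimes\Lambda[\gamma],\qquad\deg\gamma=(n-2)+2m=4m-1.$$
The $p_i$ are permanent cycles. By Lemma 6 and Theorem C, $p_m$ is nilpotent in $R$, so the spectral sequence does not degenerate.

Its first nonzero differential must send $\gamma$ to a nonzero $P\in\mathbb C[p_1,\dots,p_m]$ of degree $4m$. The next page is $\mathbb C[p_1,\dots,p_m]/(P)$. It is concentrated in even degrees and so equals $E_\infty$.

Hence $\mathbb C[p_1,\dots,p_m]\to R$ is surjective. Comparing Hilbert series shows that its kernel is generated by one element of degree $4m$. That element divides a power of $p_m$, so it is a scalar multiple of $p_m$. ∎

### 4.4. Proof of Theorem A(b)

The bundles $\mathcal Z^*$ and $\mathcal L$ are globally generated. So there is a finite-dimensional graded $G$-module $U$ of even global sections of $\mathcal H$ such that $\mathcal H$ is coherent over $\mathcal O_{\mathbb P}\otimes S^\bullet U$.

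By Serre's finiteness theorem, each $H^a(\mathbb P,\mathcal H(-\mu))$ is finite over $S^\bullet U$. By Hilbert's theorem, $(H^a(\mathbb P,\mathcal H(-\mu))\otimes M_\mu)^G$ is finite over $(S^\bullet U)^G$, and hence over $E_1(\mathbb C)$. The hypercohomology spectral sequence now shows that
$$\bigoplus_\mu\big(\mathbb H^\bullet(\mathbb P,\mathcal C(-\mu))\otimes M_\mu\big)^G\tag{2}$$
is finite over $E_1(\mathbb C)$.

The term of degree $N$ in $\mathcal C$ is a sum of line bundles $\mathcal O(\nu)$ with $\nu\ge N/2$. So only finitely many terms of $\mathcal C(-\mu)$ have higher cohomology. By (1), the natural map from $E_1(M)$ to (2) is an isomorphism in large degrees. Since $E_1(M)$ is finite-dimensional in each degree, it is finite over $E_1(\mathbb C)$.

By §4.3, $E_1(\mathbb C)$ is finite over a polynomial ring of permanent cycles. The subquotient $E_\infty(M)$ of $E_1(M)$ is therefore finite over that ring. Lifting generators proves (b). ∎

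## 5. Supports of all modules

Let $\pi:X\to\operatorname{MaxSpec}R$ be the evaluation morphism. If $x_{-1}=0$, then $\pi(x)=0$ by invariance under $E$.

A *conjugation* of $x\in X^{ss}$ will mean applying $e^{\operatorname{ad}y}$, where either $y\in\mathfrak g_0$, or $y\in\mathfrak g_{\bar0}$ commutes with $x^2$. Write $x\rightsquigarrow x'$ if $x'$ is obtained from $x$ by a sequence of conjugations and of limits along one-parameter subgroups, generated by elements of $\mathfrak g_0$, that fix the square. Lemma 1 and semicontinuity of rank give
$$x\rightsquigarrow x'\quad\Longrightarrow\quad\pi(x)=\pi(x')\ \text{ and }\ \dim M_x\le\dim M_{x'}.\tag{3}$$

### 5.1. Slices

**Types $W$ and $S$.** Let $\mathfrak t=\mathfrak l_0\cap\langle\xi_i\partial_i:i\ge2\rangle$. Let $Y$ be the set of elements
$$x(A)=\partial_1+\xi_1A,\qquad A\in\mathfrak t.$$
Then $x(A)^2=A$.

**Type $H$.** Fix isotropic vectors $v,u$ with $(v,u)=1$, and put $V'=\langle v,u\rangle^\perp$. Let $\mathfrak t$ be a Cartan subalgebra of $\mathfrak{so}(V')$, with standard coordinates $a_1,\dots,a_{m-1}$, where $m=\lfloor n/2\rfloor$. Let $Y$ be the set of elements
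$$x(A,t,c)=v+u(t+A)+c\,\tau_{v+tu},\qquad A\in\mathfrak t,\quad t,c\in\mathbb C,$$
with $c=0$ when $n$ is odd. Their square is $A$, because the top component of $\mathfrak g$ commutes with $\mathfrak g^+$.

Define $h\in\mathfrak{so}(V)$ by $hu=u$, $hv=-v$ and $hV'=0$. The one-parameter group $\theta_\lambda=\lambda^{\operatorname{ad}(E-h)}$ acts by
$$\theta_\lambda\,x(A,t,c)=x(A,\lambda^{-2}t,\lambda^{n-2}c).\tag{4}$$

Every $x\in X^{ss}$ with $x_{-1}\ne0$ is conjugate to an element of this Hamiltonian slice:

* If $x_{-1}$ is isotropic, it belongs to a hyperbolic pair in the nondegenerate space $\ker x^2$. So we can arrange $x_{-1}=v$ and $x^2\in\mathfrak t$.
* Otherwise we can arrange $x_{-1}=v+u$, and then conjugate $x^2$ into $\mathfrak t$ by $SO((v+u)^\perp)$. For odd $n$ this uses Lemma 6.

Lemma 5 then gives $x(A,0,c)$ or $x(A,1,c)$, respectively.

For $n=2m$, the group $O(n)$ acts on the generator $e$ of $E_1(\mathbb C)$ by $\det$, since $\tau_v$ involves $\mathrm{vol}$. Choose the lift $e\in R$ with the same property.

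**Lemma 8.** *For $n=2m$ there are nonzero constants $\alpha,\beta$ such that*
$$e(x(A,t,c))=\alpha\,a_1\cdots a_{m-1}+\beta\,t^{m-1}c.$$

*Proof.* By (4), the left side is a polynomial in $A$ and $t^{m-1}c$. We also have
$$\lambda\cdot\lambda^{\operatorname{ad}E}x(A,t,c)=x(\lambda^2A,t,\lambda^{n-2}c).$$
Since $\deg e=n-2$, the left side has the form $P(A)+\beta t^{m-1}c$, with $P$ homogeneous of degree $m-1$. Reflections in $O(V')$ show that $P$ is odd in each $a_i$. This proves the formula for some constants $\alpha,\beta$.

If $\beta=0$, then $e^2-\kappa p_{m-1}$ vanishes on $Y$ for some constant $\kappa$, and hence on $X^{ss}$. By Theorem C it is nilpotent, contradicting A(a). So $\beta\ne0$.

Now work in $\widetilde H(n)$, and put $y=\frac12\log(1+A)\,vu$. Since $[vu,v]=v$ and $[vu,u]=-u$,
$$e^{\operatorname{ad}y}\,x(A,1,0)=(v+u)\sqrt{1+A}.$$
Write $y=y'+b\,\mathrm{vol}$ with $y'\in H(n)$. Then $b=\kappa'a_1\cdots a_{m-1}$ for a constant $\kappa'\ne0$. The element $y'$ commutes with $A$ and with $\mathrm{vol}$, and $e^{b\operatorname{ad}\mathrm{vol}}x(A,1,0)=x(A,1,-b)$.

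Thus $x(A,1,-b)$ is conjugate in $H(n)$ to $(v+u)\sqrt{1+A}$. The reflection exchanging $v$ and $u$ fixes the latter element, so the class $e$ vanishes on it. Hence $\alpha=\beta\kappa'\ne0$. ∎

**Lemma 9.** *For each $z\ne0$ there is $x_z\in Y$ with $\pi(x_z)=z$ such that $x\rightsquigarrow x_z$ for all $x\in X^{ss}\cap\pi^{-1}(z)$.*

*Proof.* In every case $\pi(Y)=\operatorname{MaxSpec}R$, by A(a) and Lemma 8. Let $x\in X^{ss}$ lie over $z$. Then $x_{-1}\ne0$.

*Types $W$ and $S$.* Conjugate so that $x_{-1}=\partial_1$ and $x^2=A\in\mathfrak t$. Lemma 5 gives $x(A)$, plus a multiple of $\xi_2\cdots\xi_n\partial_1$ in type $S$. Rescaling $\xi_2,\dots,\xi_n$ simultaneously removes that term in the limit. The point $z$ determines $A$ up to permutation. Take $x_z=x(A)$.

*Type $H$, $n$ odd.* By (4), $x\rightsquigarrow x(A,0,0)$ for some $A$. The point $z$ determines $A$ up to the Weyl group of $\mathfrak{so}(V')$. Take $x_z=x(A,0,0)$.

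*Type $H$, $n$ even.* The elements over $z$ with $x_{-1}$ non-isotropic form one conjugacy class. Indeed, each is conjugate to some $x(A,1,c)$. The $p_i$ determine $A$ up to $SO(2m-1)$-conjugacy, so the same $A$ can be used for all of them. Then $e$ determines $c$, because $\beta\ne0$. If there are no other elements over $z$, take $x_z=x(A,1,c)$.

Any other element over $z$ is conjugate to some $x(A,0,c)$, which has limit $x(A,0,0)$. Since $\alpha\ne0$, the point $z$ determines this $A$ up to the Weyl group of $\mathfrak{so}(V')$. Moreover $x(A,1,0)\rightsquigarrow x(A,0,0)$, so the non-isotropic class has the same limit. Take $x_z=x(A,0,0)$. ∎

### 5.2. Proof of Theorem A(c)

Put $T=\{\pi(x):x\in X^{ss},\ M_x\ne0\}$. This is a cone, and by Theorem C its closure is $\mathcal V(M)$. By (3) and Lemma 9,
$$T=\{0\}\cup\{z\ne0:M_{x_z}\ne0\}.$$
It remains to show that $T$ is closed.

Let $Z\subset X$ be the zero set of $J_M$. Every $K$-orbit closure contains a closed orbit, so Lemma 2 gives $T=\pi(Z)$. Since $x_z\in Y$, it follows that $T=\{0\}\cup\pi(Y\cap Z)$.

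In types $W$ and $S$, the map $\pi|_Y$ is finite, so this set is closed.

In type $H$, the set $Y\cap Z$ is closed and $\theta$-stable, so its image in $Y/\!\!/\theta$ is closed. This quotient is $\mathfrak t$ for odd $n$. For even $n$ it is $\mathfrak t\times\mathbb C$, with last coordinate $t^{m-1}c$. In both cases it is finite over $\operatorname{MaxSpec}R$, using $\beta\ne0$ in the even case. So $T$ is closed.

The tensor product formula follows from $(M\otimes N)_x=M_x\otimes N_x$. ∎

**Corollary 10.** *If $M$ is free over $U(V)=\Lambda V$, then $M_x=0$ for all $x\in X^{ss}$ with $x_{-1}\ne0$. In particular $\mathcal V(M)\subset\{0\}$.*

*Proof.* The space $\ker(x^2|_M)$ is a direct summand of $M$ as a complex with differential $x_{-1}$, so it is acyclic. On this space the square-zero operators $\lambda\cdot\lambda^Ex\lambda^{-E}$ tend to $x_{-1}$ as $\lambda\to0$. By semicontinuity, $x$ is acyclic too. ∎

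This applies to the Kac modules $U(\mathfrak g)\otimes_{U(\mathfrak g_{\ge0})}N$, where $N$ is a simple $\mathfrak g_0$-module.

### 5.3. Proof of Theorem A(d)

We adapt Carlson's construction [Ca], using finite-dimensional substitutes for injective modules.

*Claim. Given $\eta\in H^i(\mathfrak g,\mathfrak g_0;N)$ with $i>0$, there is an embedding $N\hookrightarrow P$ that kills $\eta$, where $P$ is finite-dimensional and free over $\Lambda V$.*

Embed the $\mathfrak g_{\ge0}$-module $N$ in the graded coinduced module
$$N_\infty=\operatorname{Hom}^{\rm gr}_{U(\mathfrak g_0)}(U(\mathfrak g_{\ge0}),N).$$
This is the graded dual of a free $\mathfrak g^+$-module, so it has no higher $\mathfrak g^+$-cohomology. Its $E$-eigenspaces are finite-dimensional and its degrees are bounded above. It is therefore a union of finite-dimensional $\mathfrak g_{\geq0}$-submodules.

The restriction of $\eta$ thus dies in a finite-dimensional submodule $N'\supset N$. Put $P=\operatorname{Hom}_{U(\mathfrak g_{\ge0})}(U(\mathfrak g),N')$. The adjoint map $N\to P$ is injective, and it kills $\eta$ by Shapiro's lemma. This proves the claim.

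Let $0\ne\zeta\in R^i$ with $i>0$. Start from $N_0=\mathbb C$ and $\zeta_0=\zeta$. The claim gives exact sequences
$$0\to N_j\to P_j\to N_{j+1}\to0\qquad(0\le j<i)$$
and classes $\zeta_{j+1}\in H^{i-j-1}(\mathfrak g,\mathfrak g_0;N_{j+1})$ which the connecting maps send to $\zeta_j$. The last class is an embedding $\zeta_i:\mathbb C\to N_i$. Let $L_\zeta$ be its cokernel.

For $x=x_z$, Corollary 10 gives $(P_j)_x=0$. The connecting maps therefore identify $(N_i)_x$ with $\mathbb C$. They commute with evaluation, so $\zeta_i$ induces multiplication by $\pm\zeta(z)$. Thus $(L_\zeta)_{x_z}\ne0$ exactly when $\zeta(z)=0$.

If a nonempty cone is defined by nonzero homogeneous classes $\zeta^{(1)},\dots,\zeta^{(r)}$, take the direct sum of $\bigotimes_jL_{\zeta^{(j)}}$ and a Kac module. By A(c), its support is the given cone. ∎

## 6. Simple Hamiltonian modules: proof of Theorem A(e)

Let $L$ be a simple $\overline H(n)$-module. Write $L=L_0\oplus\dots\oplus L_N$ for its $E$-eigenspaces, indexed from the lowest. We use the following standard consequences of the PBW theorem:

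* $L_0=L^V$ and $L_N$ are simple $\mathfrak g_0$-modules, and $L_0$ determines $L$.
* $L=U(\mathfrak g^+)L_0=\Lambda V\cdot L_N$.
* $L_k$ embeds in $\Lambda^kV^*\otimes L_0$.

We may assume that $L_k$ has parity $k$. Call the $\mathfrak{so}(n)$-modules $\mathrm{Harm}^b$ of highest weight $b\varepsilon_1$, $b\ge0$, *harmonic*.

**Step 1: if $L_0$ is not harmonic, then $L$ is a Kac module.** This is part of the classification in [Sh, Se]. We include a proof by Serganova's method of odd reflections.

First suppose $L_N$ is not harmonic. Its highest weight $\lambda$ then has $\lambda_1,\lambda_2>0$. Choose a basis $v_1,\dots,v_n$ of $V$ with lexicographically decreasing weights
$$\varepsilon_1,\dots,\varepsilon_m,(0),-\varepsilon_m,\dots,-\varepsilon_1.$$
Let $\eta_0\in L_N$ be a highest weight vector, and put $\eta_j=v_j\eta_{j-1}$. We show by induction that $\eta_j\ne0$.

The first two coordinates of the weight of $\eta_{j-1}$ are positive. Choose $i\in\{1,2\}$ with $\operatorname{wt}v_j\ne\pm\varepsilon_i$. Let $A$ be the Cartan element dual to $\varepsilon_i$, and let $v_j'$ be the weight vector dual to $v_j$. Then $y=v_j'A\in\mathfrak g_1$ satisfies $[y,v_j]=A$.

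We have $y\eta_{j-1}=0$. For $j=1$ this holds by degree. For $j>1$, its weight exceeds every weight of $\Lambda^{j-2}V\otimes L_N$. Hence $y\eta_j=A\eta_{j-1}\ne0$.

Thus $\eta_n\ne0$. The surjection from the Kac module $\Lambda V\otimes L_N$ onto $L$ is therefore injective on $\Lambda^nV\otimes L_N$. Every nonzero submodule meets that subspace, so the surjection is an isomorphism. In particular $L_0\cong L_N$ over $\mathfrak{so}(n)$.

If $L_0$ is not harmonic, apply this first to $L^*$ and then to $L$. This proves Step 1. By Corollary 10, such an $L$ has support $\{0\}$.

**From now on let $L_0\cong\mathrm{Harm}^b$.** We show that $L$ has full support. Since $\dim R>0$, this also shows that $L$ is not a Kac module.

The lowest component of $\mathfrak l^{\otimes b}$ is $V^{\otimes b}\supset\mathrm{Harm}^b$. So $L$ is a subquotient of $\mathfrak l^{\otimes b}$, up to parity and a character of $\mathfrak g/\mathfrak l$. The element $h$ of §5.1 has eigenvalues $0,\pm1$ on $\mathfrak l$. Hence
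$$\text{the largest eigenvalue of }h\text{ on }L\text{ is }b.\tag{5}$$

**Step 2: $n$ odd.** Here $x_z=v+uA$, which commutes with $E-h$. The vector $u^b\in L_0$ has the lowest $E$-eigenvalue and, by (5), the highest $h$-eigenvalue. So it spans an entire eigenspace of $E-h$ on $L$. This line is an $x_z$-stable direct summand on which $x_z$ acts by zero. Hence $L_{x_z}\ne0$ for every $z\neq0$.

**Step 3: $n$ even.** It suffices to show that $\operatorname{sdim}L\ne0$.

Let $w\in V$ be non-isotropic, and put $\mathfrak z=\mathfrak z_w\cong\mathfrak{so}(n-1)$. Since $\mathfrak z=[w,\mathfrak g_1]$, it acts trivially on $L_w$. Hence $\operatorname{sdim}L=\operatorname{sdim}L^{\mathfrak z}$. As $L_0^{\mathfrak z}\ne0$, it is enough to prove that $L_k^{\mathfrak z}=0$ for odd $k$.

On restriction to $\mathfrak z$, the module $\mathrm{Harm}^b$ is a sum of harmonic modules, and $\Lambda^kV=\Lambda^k(w^\perp)\oplus\Lambda^{k-1}(w^\perp)$. The simple module $\Lambda^i(w^\perp)$ is harmonic only for $i=0,1,n-2,n-1$. So for odd $k$, the module $\Lambda^kV\otimes L_0$ can have $\mathfrak z$-invariants only when $k=1$ or $k=n-1$.

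The space $L_1=\mathfrak g_1L_0$ is a quotient of $\Lambda^3V\otimes L_0$. Since $n\ge6$, this gives $L_1^{\mathfrak z}=0$.

Suppose $L_{n-1}^{\mathfrak z}\ne0$. There are two cases.

* If $N=n$, then $L_N\cong\mathrm{Harm}^b$. The preceding paragraph applied to $L^*$ gives a contradiction.
* If $N=n-1$, then $L_N$ is simple and has a $\mathfrak z$-invariant vector. By the branching rule it is some $\mathrm{Harm}^{b'}$. The eigenvalues of $h$ on $L$ are symmetric about zero, so (5) for $L$ and $L^*$ gives $b'=b$. But $-1\in SO(n)$ acts on $L_N\subset\Lambda^{n-1}V\otimes\mathrm{Harm}^b$ by $(-1)^{b+1}$, a contradiction. ∎

## 7. Proof of Theorem B

Let $\mathfrak g=W(n)$. Summands of $M$ with non-integral weights contribute no cochains on either side. So we may assume that $M$ is a rational $GL(n)$-module.

Write $\mathfrak{gl}_{n-1}=\langle\xi_i\partial_j:i,j\ge2\rangle$, and let $\mathfrak t$ be its diagonal subalgebra. Put
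$$\mathfrak m=\mathfrak{gl}_{n-1}\oplus\mathbb CE,\qquad\mathfrak n=\langle\xi_i\partial_1:i\ge2\rangle,\qquad\mathfrak q=\mathbb C\partial_1\oplus\mathfrak m\oplus\mathfrak n\oplus\mathfrak g^+.$$
Since $\mathfrak z_{\partial_1}=\mathfrak{gl}_{n-1}\oplus\mathfrak n$, the space $\mathfrak q$ is a subalgebra. It contains $\mathfrak f$.

Let $t$ be the coordinate on $\mathbb C\partial_1$. The relative complexes of $(\mathfrak q,\mathfrak m)$ and $(\mathfrak f,\mathfrak f_{\bar0})$ are
$$C_{\mathfrak q}=\big(\mathbb C[t]\otimes\Lambda\mathfrak n^*\otimes C(\mathfrak g^+)\otimes M\big)^{\mathfrak m},\qquad C_{\mathfrak f}=\big(\mathbb C[t]\otimes\mathbb C[\xi_1\mathfrak t]\otimes M\big)^{\mathfrak f_{\bar0}}.$$
Define $\widetilde C_{\mathfrak q}$ and $\widetilde C_{\mathfrak f}$ by replacing $\mathbb C[t]$ with $\mathbb C[t^{\pm1}]$.

These are again complexes. To see this, omit the summand $\mathbb CE$ from $\mathfrak m$ and from $\mathfrak f_{\bar0}=\mathfrak t\oplus\mathbb CE$. In the relative complexes of the resulting subalgebras, $t$ is a central cocycle. Invert it and take $E$-invariants. The complexes so obtained are finite-dimensional in each degree.

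Below, $j$ is the exponent of $t$, and $\ell$ is the number of factors from $(\mathfrak g^+)^*$. Invariance under $E$ forces $\ell\le j+\mu$.

**Step 1: $C(M)\to C_{\mathfrak q}$ is a quasi-isomorphism.** Filter by $j+\ell$. The associated graded differential on $\widetilde C_{\mathfrak q}$ computes $\mathfrak n$-cohomology. By Bott's description of the cohomology of homogeneous bundles [Bo], for a rational $GL(n)$-module $N$,
$$H^a(\mathfrak n;t^j\otimes N)^{\mathfrak m}=\big(H^a(\mathbb P,\mathcal O(j))\otimes N\big)^{GL(n)}.\tag{6}$$
For $j\ge0$, this is $(S^jV^*\otimes N)^{GL(n)}$, concentrated in $a=0$. Take $N=C^\ell(\mathfrak g^+)\otimes M$. Restriction is then an isomorphism on $E_1$, as required.

**Step 2: inverting $t$ does not change $H^i$ for $i\ge\mu$.** For $j<0$, the group (6) vanishes unless $a=n-1$ and $j\le-n$. So $\widetilde C_{\mathfrak q}/C_{\mathfrak q}$ has cohomology only in degrees
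$$j+\ell+n-1\le2j+\mu+n-1\le\mu-n-1.$$
The complex $\widetilde C_{\mathfrak f}/C_{\mathfrak f}$ lies in degrees $j+\ell\le2j+\mu\le\mu-2$. The two long exact sequences prove the assertion.

**Step 3: $\widetilde C_{\mathfrak q}\to\widetilde C_{\mathfrak f}^{\,\Sigma_{n-1}}$ is a quasi-isomorphism.** Filter by the number of cochain factors other than $t$. The associated graded differential is $t$ times the action of $\partial_1$.

By Lemma 4, the homology of
$$\cdots\to\mathfrak g_2\to\mathfrak g_1\to\mathfrak z_{\partial_1}/\mathfrak{gl}_{n-1}\to0$$
is $\xi_1\mathfrak{gl}_{n-1}$. So the map on $E_1$ is the $E$-invariant part of
$$\mathbb C[t^{\pm1}]\otimes\big(\mathbb C[\xi_1\mathfrak{gl}_{n-1}]\otimes M_{\partial_1}\big)^{GL(n-1)}\longrightarrow\mathbb C[t^{\pm1}]\otimes\big(\mathbb C[\xi_1\mathfrak t]\otimes M_{\partial_1}\big)^{\mathfrak t,\Sigma_{n-1}}.$$
The algebra $\mathfrak{gl}_{n-1}=[\partial_1,\xi_1\mathfrak{gl}_{n-1}]$ acts trivially on $M_{\partial_1}$, and hence so does $GL(n-1)$. The map is therefore an isomorphism by Chevalley's restriction theorem. This last argument is the familiar reduction to a maximal torus in equivariant cohomology [GS].

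The three steps prove Theorem B. ∎

The range $i\geq\mu$ cannot in general be enlarged to $i\geq\mu-1$. The Kac module induced from $\langle\xi_1,\dots,\xi_n\rangle$ allows $\mu=1$ and has no $\mathfrak g$-invariants. But $\partial_1\otimes\xi_1$ is invariant under $\mathfrak f$ and $\Sigma_{n-1}$.

## 8. Proof of Theorem D

Now put $R=H^\bullet(\mathfrak l,\mathfrak l_0;\mathbb C)$. By Shapiro's lemma, $H^\bullet(\mathfrak l,\mathfrak l_0;\Lambda)$ is the $R$-algebra $R'=H^\bullet(\mathfrak l_{\ge0},\mathfrak l_0;\mathbb C)$. Every $F\in\mathbb C[\mathfrak l_1]^{\mathfrak l_0}$ is a cocycle for $(\mathfrak l_{\ge0},\mathfrak l_0)$.

We will find $\phi\in\mathfrak l_1$ with $\phi^2=0$, and a homogeneous invariant $F$ of positive degree, such that
$$F(\phi)\ne0,\qquad\zeta(\phi)=0\ \text{ for all }\zeta\in R^{>0}.\tag{7}$$
This suffices. If $R'$ were finite over $R$, a power of $F$ would lie in $R^{>0}R'$, and evaluation at $\phi$ would contradict (7).

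**Type $H$.** Take orthonormal vectors $v_1,\dots,v_4$. Let $\phi=v_1v_2v_3$, and let $F$ be the standard quadratic form on $\Lambda^3V$.

The elements $\epsilon v_4+s\phi$ have square zero in $H(n)$. Since $n\ge5$, the element $y=v_4\phi$ lies in $H(n)$, and $[y,\epsilon v_4+s\phi]=-\epsilon\phi$. By Lemma 1, $\zeta(\epsilon v_4+\phi)=\zeta(\epsilon v_4)$ for $\epsilon\ne0$. Letting $\epsilon\to0$ gives (7).

**Type $S$.** Every even number at least $6$ is the dimension of a direct sum of copies of $\mathfrak{sl}_2$, $\mathfrak{sl}_3$ and $\mathfrak{sp}_4$. So we can identify $V$ with a semisimple Lie algebra $\mathfrak a_1\oplus\mathfrak a_2$, where $n_1=\dim\mathfrak a_1\ge6$ is even and $n_2=\dim\mathfrak a_2\in\{0,3\}$.

Its Chevalley–Eilenberg differential $\phi=\phi_1+\phi_2$ lies in $S(n)_1$. Elements of $S(n)_1$ are skew brackets on $V$. Let $F$ be the determinant of the Killing form of such a bracket. Then $F(\phi)\ne0$.

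Choose a nonzero semisimple $v\in\mathfrak a_1$, and put $A=[v,\phi_1]$. Choose coordinates on $\mathfrak a_1$ in which $v=\partial_1$ and $A$ is diagonal. For $\epsilon\ne0$, both $\epsilon v+\phi_1$ and $\epsilon v+\xi_1A$ have square $\epsilon A$. They are conjugate in $S(n_1)$ by Lemma 5, because $\tau_v$ is even there.

The conjugating elements commute with $A$ and with $\phi_2$. Lemma 1 and the limit $\epsilon\to0$ therefore give $\zeta(\phi)=\zeta(\xi_1A+\phi_2)$.

Finally, give weight $n_1-1$ to $\xi_1$ and to $\mathfrak a_2^*$, and weight $-(n_2+1)$ to $\xi_2,\dots,\xi_{n_1}$. This defines a one-parameter subgroup of $SL(n)$ which contracts $\xi_1A+\phi_2$ to zero. Hence $\zeta(\phi)=0$ for all $\zeta\in R^{>0}$, proving (7). ∎
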